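\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A characterization of symmetric networks that support learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rational agents who act once, in a random order, aggregate their bounded private signals on some social networks and herd on others. We draw the exact line between the two outcomes for symmetric networks, assuming that each agent sees his friends' actions in chronological order. A sequence of connected symmetric networks supports learning if and only if the number of an agent's friends tends to infinity and their share of the population tends to zero. The criterion is the same for every signal precision and every equilibrium.

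The characterization rests on results that need no symmetry. In any network, the list of actions seen by an average agent changes value only a bounded number of times. It follows that every dense network herds. It also follows that a \emph{weak-tie requirement} guarantees learning: a society of tightly knit communities can learn even if each agent has a single friend outside his own.
\end{abstract}

\section{Introduction}

People who choose a product, a treatment, or a candidate usually look first at what their friends have chosen. Imitation spreads the knowledge of early movers, but it also keeps the knowledge of later ones hidden. When everybody sees everybody, the second effect prevails and a wrong choice can persist forever \citep{banerjee,bhw}. Which patterns of friendship avoid this fate?

We study the question in the framework of \citet{bahar} and \citet{ass}. The network is fixed and the agents decide in a uniformly random order. Each agent sees a noisy signal and the actions of the friends who preceded him. \citet{ass} discovered that learning does not need hubs: it can occur in a \emph{symmetric} network, where all positions are alike. Their examples have no short cycles, so that an agent's friends are nearly independent sources of information. Real circles of friends overlap heavily, and it has remained unclear how much overlap learning can tolerate.

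Our main result (Theorem~\ref{th_main}) is a complete answer for symmetric networks:
\begin{quote}
\emph{Connected symmetric networks with $|V|$ agents of degree $D$ support learning if and only if $D\to\infty$ and $|V|/D\to\infty$.}
\end{quote}
Clustering, girth, and expansion play no role. Neither do the precision of the signals and the choice of equilibrium. Consider, for instance, many large cliques arranged in a ring, where each agent has just two friends outside his clique. Every clique on its own herds, and yet the ring learns.

Both directions come from one fact that holds in all networks. Read the actions that an agent observes in chronological order, and count how often an action differs from the previous one. We show that the average count is bounded by a constant that depends only on the signal precision (Theorem~\ref{th_switch}). An agent who uses his signal is likely to create such a switch for each of his later friends. Hence only about $|V|/D$ signals enter the early decisions, and dense networks cannot learn (Theorem~\ref{th_dense}).

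The same bound forces linked communities to agree. If they did not, the few agents who see across the boundary would dissent from their own community, and there would be too many switches. This pressure appears as soon as the communities start to influence each other. We use this coincidence to show that distant communities come to agree on opinions that they formed independently, which is possible only if those opinions are correct. The argument works for all networks with large comparable degrees that satisfy a \emph{weak-tie requirement} (Theorem~\ref{th_weak}). A minimax argument then shows that every sparse connected symmetric network satisfies it.

Our model differs from the baseline of \citet{ass} in one respect. An agent sees his friends' actions as a chronological list, as in the classical herding model, and not as an unordered set. He need not know his own arrival time or anything about strangers. We also allow him to know more, which covers the model with a public order used in the subsequent literature. We do not settle the case of unordered observations.

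\subsection{Related literature}

When agents act repeatedly, broad conditions for learning are known. \citet{golub} characterize learning under naive averaging. For Bayesian agents, \citet{gale} show that imitation leads to agreement. \citet{mst14,mst15} show that agreement leads to learning on large undirected or egalitarian networks of bounded degree. We borrow from Mossel, Sly, and Tamuz the idea that conditionally independent opinions which agree must be correct. Their compactness argument is not available here, since degrees must diverge and influence spreads on several time scales.

When each agent acts once, learning from bounded signals is usually obtained by designating agents who observe little and so reveal their signals \citep{sgroi,adlo}. The comparison of an agent with a predecessor whom he could imitate is the improvement principle of \citet{bf} and \citet{adlo}. The observation that disagreement between two predecessors gives a strict improvement goes back to \citet{bf}. What we add is an exchange identity, specific to random arrivals, that makes these improvements telescope in an arbitrary network.

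The closest papers are those with a fixed network and a random order. \citet{bahar} construct a two-tier network that supports learning. \citet{ass} give a sufficient local learning requirement and verify it for regular networks of very large girth. Our proofs use two of their devices: counting paths with decreasing arrival times, and estimating an agent's arrival time by the number of friends he sees. \citet{lu} and \citet{guo} take the order to be public. The former show that learning fails under bounded average degree and in dense Erd\H{o}s--R\'enyi graphs. The latter show that large independent sets are necessary, and they make cliques learn by attaching suitable gadgets. None of these papers gives a necessary and sufficient condition, and \citet{guo} describe the relation between topology and learning as unresolved.

It may seem that dense networks must herd because unanimous actions are always followed. \citet{sugano} shows that, under partial observation, unanimity can be evidence \emph{against} the unanimous action. Our impossibility result therefore avoids any assumption on how actions are interpreted.

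\subsection{Structure of the paper}
Section~\ref{sec_model} presents the model. Section~\ref{sec_switch} bounds the number of switches and deduces that dense networks herd. Section~\ref{sec_weak} introduces the weak-tie requirement, and Section~\ref{sec_sym} derives the characterization. Section~\ref{sec_disc} discusses the results and their limits. The proofs for Section~\ref{sec_weak} are in Appendices~\ref{app_agree}, \ref{app_indep}, and~\ref{app_weak}.

\section{The model}\label{sec_model}

A network is a finite simple undirected graph $G=(V,E)$. Its vertices are agents, and adjacent agents are \emph{friends}. The state $\theta\in\{0,1\}$ is uniform. Agent $v$ has a signal $s_v\in\{0,1\}$ that equals $\theta$ with probability $p\in(\frac12,1)$, and signals are independent given $\theta$. The arrival times $T=(t_v)_{v\in V}$ are independent, uniform on $[0,1]$, and independent of the state and the signals. At time $t_v$, agent $v$ chooses $a_v\in\{0,1\}$ so as to maximize the probability that $a_v=\theta$.

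\begin{assumption}[Chronological observation]\label{as_feed}
Agent $v$ sees $s_v$ and his \emph{feed}: the list of his friends who arrived before him, with their actions, in order of arrival.
\end{assumption}

The \emph{realized subnetwork} of $v$ consists of $v$ and all agents reachable from $v$ by a path with decreasing arrival times. We allow $v$ to observe, in addition, any fixed function of the list of these agents in order of arrival. Our results hold for every choice of these functions. At one extreme, $v$ sees nothing but his feed. At the other, he sees the whole list.\footnote{Given the whole list, the rest of the arrival order does not affect $v$'s posterior. Hence the model of \citet{guo}, where the order is public and indifferent agents follow their signals, is a special case of ours.} The network and the model are common knowledge.

\subsection{Equilibria}
We represent mixed strategies by giving each agent an independent private randomization $\xi_v$. In an equilibrium $\sigma$, every action maximizes the posterior probability of matching the state. The game is finite, so equilibria exist. We impose no symmetry on them.

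The \emph{history up to time $t$} consists of the identities, arrival times, signals, and randomizations of the agents who arrive by $t$. It determines the actions of these agents.

\subsection{Learning}
\begin{definition}[Learning quality]
The learning quality of agent $v$ is $l_\sigma(v)=\P(a_v=\theta)$, and that of the network is $L_\sigma(G)=\frac1{|V|}\sum_v l_\sigma(v)$. A sequence of networks $G_n$ \emph{supports learning} if $L_{\sigma_n}(G_n)\to1$ for every $p$ and every choice of equilibria $\sigma_n$.
\end{definition}

\begin{example}[Small degrees spoil learning]\label{ex_iso}
With probability $1/(\deg(v)+1)$, agent $v$ precedes all his friends and follows his signal. Thus $1-l_\sigma(v)\ge(1-p)/(\deg(v)+1)$.
\end{example}

\subsection{Notation}
We write $q=1-p$, $\gamma=2p-1$, and $\err(y)=\one\{y\ne\theta\}$. The feed of $v$ has length $f_v$, and its actions are $a_v^1,\dots,a_v^{f_v}$. We pad it by setting $a_v^{-1}=a_v^0=1$. The number of friends who arrive after $v$ is $m_v=\deg(v)-f_v$. A path may repeat vertices. A network is \emph{symmetric} if any agent can be mapped to any other by an automorphism.

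\section{Learning and the stability of observed actions}\label{sec_switch}

\subsection{Feeds have few switches}
Call a random variable \emph{social} for $v$ if it is determined by $\xi_v$ and by $v$'s information other than $s_v$. An agent who holds two conflicting social opinions can use his signal to choose between them.

\begin{lemma}\label{lm_maj}
If $y,y'\in\{0,1\}$ and $\varphi\ge0$ are social for $v$, then in every equilibrium
\[
\E[\varphi\err(a_v)]\le\E\Big[\varphi\Big(\frac{\err(y)+\err(y')}2-\frac\gamma2\one\{y\ne y'\}\Big)\Big].
\]
\end{lemma}
\begin{proof}
Agent $v$ could play the majority of $y$, $y'$, and $s_v$. Given $\theta$ and all social variables, this action is wrong with probability $1$ if $y$ and $y'$ are both wrong, $q=\frac12-\frac\gamma2$ if they differ, and $0$ otherwise. The equilibrium action is at least as good conditionally on $v$'s information.
\end{proof}

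The $i$th entry of $v$'s feed is a \emph{switch} if $a_v^i\ne a_v^{i-1}$. Let $S_v$ be the number of switches in $v$'s feed.

\begin{theorem}\label{th_switch}
In every network and every equilibrium, $\frac1{|V|}\sum_v\E S_v\le3/\gamma$.
\end{theorem}
\begin{proof}
We use two identities. The action of $v$ appears in exactly $m_v$ feeds, so
\begin{equation}\label{eq_count}
\sum_v m_v\err(a_v)=\sum_v\sum_{i=1}^{f_v}\err(a_v^i).
\end{equation}
Next, for every agent $v$ and every function $g$,
\begin{equation}\label{eq_exchange}
\E\big[m_v\,g(\theta,a_v^{f_v-1},a_v^{f_v})\big]=\E\sum_{i=1}^{f_v}g(\theta,a_v^{i-2},a_v^{i-1}).
\end{equation}
To see this, fix $i\le\deg(v)$. Condition on $\theta$ and on the history up to the moment when $i-1$ friends of $v$ have acted, with $v$ still absent. Agent $v$ and his $\deg(v)-i+1$ remaining friends are equally likely to be the first among them to arrive. So the event $f_v\ge i$ is $\deg(v)-i+1$ times as likely as the event $f_v=i-1$, on which $m_v=\deg(v)-i+1$. Summing over $i$ gives~\eqref{eq_exchange}.

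Apply Lemma~\ref{lm_maj} with $\varphi=m_v$ and with the last two entries of the padded feed as $y$ and $y'$. Sum over $v$ and use both identities:
\[
\frac\gamma2\sum_v\E\sum_{i=1}^{f_v}\one\{a_v^{i-2}\ne a_v^{i-1}\}\le\sum_v\E\sum_{i=1}^{f_v}\Big(\frac{\err(a_v^{i-2})+\err(a_v^{i-1})}2-\err(a_v^i)\Big).
\]
The inner sum on the right telescopes and is at most $\frac12\err(a_v^{-1})+\err(a_v^0)$, which has mean $\frac34$. The inner sum on the left is at least $S_v-1$. Hence the average of $\E S_v$ is at most $1+\frac3{2\gamma}\le\frac3\gamma$.
\end{proof}

\subsection{Dense networks herd}
The next theorem extends the classical failure of learning from cliques to all networks in which every agent knows a fixed share of the population.

\begin{theorem}\label{th_dense}
If all degrees are at least $D\ge1$, then for every equilibrium and every agent $v$,
\[
1-l_\sigma(v)\ge\frac1{16}\Big(\frac qp\Big)^{m},\qquad\text{where }m=\frac{56}{\gamma q}\cdot\frac{|V|}D.
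\]
\end{theorem}
\begin{proof}
Call $w$ \emph{responsive} if, given $\xi_w$ and the rest of his information, the two values of $s_w$ lead to different actions. Given $\theta$, $T$, $\xi_w$, and the earlier history, a responsive agent takes each action with probability at least $q$. He therefore creates a switch in the feed of each later friend with probability at least $q$. By Theorem~\ref{th_switch},
\[
\sum_w\E\big[m_w\one\{w\text{ is responsive}\}\big]\le\frac{3|V|}{\gamma q}.
\]
Let $N$ be the number of responsive agents who arrive by time $\frac14$. Given $t_w\le\frac14$, Chebyshev's inequality shows that $m_w<D/2$ with probability at most $3/D$. Thus
\[
\E N\le\frac2D\cdot\frac{3|V|}{\gamma q}+\frac{3|V|}{4D}\le\frac m8 ,
\]
and so $\P(t_v\le\frac14,\ N\le m)\ge\frac14-\frac18=\frac18$.

Consider an outsider who sees $T$, all randomizations, and all actions taken by time $\frac14$. He knows who was responsive, and only their actions affect his likelihood ratio, each by a factor of $p/q$ or $q/p$. If $N\le m$, he assigns probability at least $\frac12(q/p)^m$ to each state. If also $t_v\le\frac14$, he sees $a_v$, which is then wrong with at least this conditional probability.
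\end{proof}

\section{Learning and weak ties}\label{sec_weak}

In this section all degrees lie between $D$ and $\lambda D$, and $\pi(v)=\deg(v)/(2|E|)$. The letter $C$ denotes constants that depend only on $p$ and $\lambda$. Their values may change from one occurrence to the next.

\subsection{The weak-tie requirement}
\begin{definition}[Weak-tie requirement]\label{def_weak}
Let $M$ and $R$ be positive integers. A network with minimal degree $D$ satisfies the weak-tie requirement with parameters $(M,R)$ if there is $k\in[1,D]$ such that:
\begin{enumerate}
\item[(a)] The agents can be partitioned into communities of size at most $RD$ so that everybody has at most $Rk$ friends outside his community.
\item[(b)] There is a random path $(x_0,\dots,x_R)$ with three properties. Each $x_i$ has distribution $\pi$. A uniformly chosen step of the path uses any given edge with probability at most $2/(k|V|)$. For all $x$ and $y$, $\P(x_R=y\mid x_0=x)\le1/(MD)$.
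\end{enumerate}
\end{definition}

Think of $k$ as the number of weak ties per agent. Part~(a) says that communities have no more outside ties than this, up to the factor $R$. Part~(b) says that the ties lead to an audience $M$ times larger than one's circle of friends, and that they share the traffic evenly.\footnote{Part~(b) is a congestion bound of the kind used to study mixing times of Markov chains; see \citet{sinclair}.}

\begin{theorem}\label{th_weak}
Let $G_n$ be networks whose minimal degrees tend to infinity and whose ratios of maximal to minimal degree are bounded. Suppose that for every $M$ there is $R$ such that all but finitely many $G_n$ satisfy the weak-tie requirement with parameters $(M,R)$. Then $G_n$ supports learning.
\end{theorem}

\begin{example}[One weak tie per agent]\label{ex_one}
Take disjoint cliques of size $D\to\infty$ and give every agent exactly one friend in another clique. The pattern is arbitrary, provided that any two cliques are joined by $o(D)$ edges. Start at a uniform agent, move to a random member of his clique, cross the outside tie, and move to a random member of the new clique. Given the start, each endpoint has probability $o(1/D)$. So the requirement holds with $k=1$, $R=3$, and any fixed $M$, and these networks support learning. The local learning requirement of \citet{ass} asks for many friends with disjoint social circles, whereas here an agent has at most two.
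\end{example}

\subsection{Agreement and independence}
We attach to each agent an opinion that represents his neighborhood at a time $\alpha\in(0,1)$. The \emph{marker} of $v$ is his $\lceil\alpha\deg(v)/2\rceil$th earliest friend. The \emph{local opinion} $Z_v=Z_v(\alpha)$ is the marker's action if the marker arrives by time $\alpha$, and $1$ otherwise. It is determined by the history up to $\alpha$. Applying Chebyshev's inequality to the numbers of friends who arrive by $\alpha/4$ and by $\alpha$, we get
\begin{equation}\label{eq_marker}
\P\big(\text{the marker of $v$ does not arrive in }(\alpha/4,\alpha]\big)\le\frac8{\alpha D}.
\end{equation}

Let $S(t,t')$ be the expected number of switches made in the feed of a uniformly random agent by friends who arrive in $(t,t']$. This quantity is additive over intervals, and $S(0,1)\le3/\gamma$. For $\eta\in(0,\frac12]$, we call the time $\alpha$ \emph{$\eta$-quiet} if, with $\beta=\alpha/\eta$,
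\[
\alpha D\ge1/\eta,\qquad\beta\le\eta,\qquad S(\alpha/4,\beta)\le\eta.
\]
The first lemma says that at a quiet time local opinions agree even across very thin sets of ties.

\begin{lemma}[Agreement]\label{lm_agree}
Let $\alpha$ be $\eta$-quiet and $\beta=\alpha/\eta$. Let $\mu$ be a symmetric probability distribution on ordered pairs of friends, with marginals $\pi$. Suppose that $\mu\le1/(k|V|)$ pointwise and $Dk\beta^2\ge1/\eta$. Then:
\begin{enumerate}
\item[(i)] $\P(Z_w\ne Z_{w'})\le C\eta$ when $(w,w')$ is drawn from $\mu$;
\item[(ii)] the set $U$ of agents $v$ with $\P(Z_v\ne\theta)>\frac12-\frac\gamma4$ satisfies $\pi(U)\le C\eta$.
\end{enumerate}
\end{lemma}

The second lemma limits how far dependence can spread. It holds for arbitrary strategies. We write $\Cov_\theta$ for covariance conditional on the state.

\begin{lemma}[Independence]\label{lm_indep}
Suppose that the agents are partitioned into communities of size at most $B$, and that everybody has at most $h\le B$ friends outside his community. If $Bh\alpha^2\le\Lambda$ and $\Lambda\ge1$, then for every agent $x$ and both states,
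\[
\sum_{y\in V}|\Cov_\theta(Z_x,Z_y)|\le Be^{8\Lambda}.
\]
\end{lemma}

Both lemmas have the same critical time $(Dk)^{-1/2}$. This is when a community first contains an agent who has seen an outside friend. The lemmas are proved in Appendices~\ref{app_agree} and~\ref{app_indep}. The full proof of Theorem~\ref{th_weak} is in Appendix~\ref{app_weak}; its outline is as follows.

\begin{proof}[Sketch of the proof of Theorem~\ref{th_weak}]
We choose a long increasing sequence of quiet times $\alpha_1,\alpha_2,\dots$. At time $\alpha_i$, each local opinion is nearly independent of all but $O(D)$ others. We use the weak-tie requirement to choose $\alpha_{i+1}$ so that, at that time, each local opinion agrees with a much larger set of others. By Theorem~\ref{th_switch}, there is an $i$ such that opinions rarely change between $\alpha_i$ and $\alpha_{i+1}$. For this $i$, the opinions at time $\alpha_i$ are both nearly independent given the state and nearly equal. So they are nearly determined by the state, and Lemma~\ref{lm_agree}(ii) shows that they match it. Every later agent can copy his marker.
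\end{proof}

\section{Implications: Which symmetric networks support learning}\label{sec_sym}

\begin{theorem}\label{th_main}
Fix $p\in(\frac12,1)$. Let $G_n=(V_n,E_n)$ be connected symmetric networks of degree $D_n$, and let $\sigma_n$ be arbitrary equilibria. Then
\[
L_{\sigma_n}(G_n)\to1\qquad\text{if and only if}\qquad D_n\to\infty\ \text{ and }\ \frac{|V_n|}{D_n}\to\infty.
\]
\end{theorem}

Connectivity loses no generality, since the components of a symmetric network are isomorphic and do not interact. What remains to be proved is a statement about graphs.

\begin{lemma}\label{lm_sym}
A connected symmetric network of degree $D\ge2$ with $|V|>2MD$ satisfies the weak-tie requirement with parameters $(M,12M)$.
\end{lemma}
\begin{proof}
Put $R=12M$. Call a partition of $V$ \emph{invariant} if every automorphism permutes its parts. In an invariant partition, all parts have the same size and all agents have the same number of outside friends. Let $\kappa$ be the smallest such number among invariant partitions with parts of size at most $2MD$. The partition into singletons gives $\kappa\le D$, and connectivity gives $\kappa\ge1$. Set $k=\min(\kappa,D/2)$. A minimizing partition satisfies part~(a) of Definition~\ref{def_weak}.

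For part~(b), fix an agent $o$. A \emph{fan} is a family of $MD$ paths of length $R$ that start at $o$ and have distinct endpoints. The automorphisms split $E$ into orbits, and each orbit $O$ forms a regular spanning subnetwork of some degree $k_O$.

\emph{Claim. If $W$ is a union of orbits of total degree less than $k$, then some fan avoids $W$.}

Let $H$ be the network obtained by deleting $W$. It is regular, of degree at least $D/2$. Its components form an invariant partition in which everybody has fewer than $\kappa$ outside friends. So each component has more than $2MD$ agents.

It follows that the ball of radius $R$ around $o$ in $H$ contains at least $2MD$ agents. This is clear if the ball is the whole component. Otherwise, take a shortest path in $H$ from $o$ to an agent at distance $R$. Its $4M$ vertices at distances $0,3,\dots,R-3$ have disjoint sets of friends in $H$, and these sets lie in the ball.

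Let $X_r$ be the set of endpoints of paths of length exactly $r$ from $o$ in $H$. The ball is contained in $X_{R-1}\cup X_R$. Since $H$ is regular and $X_R$ is the set of neighbors of $X_{R-1}$, we have $|X_R|\ge|X_{R-1}|$. Hence $|X_R|\ge MD$, which proves the claim.

Now consider a finite zero-sum game. One player picks a fan, the other picks an orbit $O$, and the first pays $k\phi_O/k_O$, where $\phi_O$ is the fraction of the fan's steps that lie in $O$. Given a mixed strategy $(y_O)$ of the second player, let $W$ be the union of the orbits with $ky_O>k_O$. Its degree is less than $k$. A fan that avoids $W$ pays $\sum_O\phi_Oky_O/k_O\le1$. By the minimax theorem, there is a random fan with $\E\phi_O\le k_O/k$ for all $O$.

Pick a uniform path from this random fan, and apply an independent uniformly random automorphism. Every vertex of the resulting path is uniform on $V$. An orbit $O$ has $k_O|V|/2$ edges, so a random step uses a given edge with probability at most $2/(k|V|)$. Given the fan and the automorphism, the start is fixed and the endpoint is uniform on $MD$ agents. Thus part~(b) holds.
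\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
If both limits hold, apply Lemma~\ref{lm_sym} and Theorem~\ref{th_weak}. If $D_n$ is bounded along a subsequence, learning fails by Example~\ref{ex_iso}. If $|V_n|/D_n$ is bounded along a subsequence, it fails by Theorem~\ref{th_dense}.
\end{proof}

\begin{example}
Hypercubes of growing dimension support learning. So do rings in which everybody knows his $D$ nearest neighbors, whenever $1\ll D\ll|V|$. Place $m\ge3$ cliques of size $d$ on a ring and match each with the next, so as to form the Cartesian product of a clique and a cycle. This network learns exactly when $d\to\infty$ and $m\to\infty$, at any relative speed. Balanced complete bipartite graphs and Paley graphs fail in every equilibrium.
\end{example}

\section{Discussion}\label{sec_disc}

\subsection{Interpretation of the results}
\paragraph{The two conditions} In a $D$-regular network, about $|V|/D$ agents observe nobody and so reveal their signals. The proof of Theorem~\ref{th_dense} shows that, up to a constant factor, no more signals than these are used by the first quarter of the population. The ratio $|V|/D$ thus measures the supply of information, while a large $D$ ensures that most agents come late enough to benefit from it. Theorem~\ref{th_main} says that a connected symmetric society faces no third obstacle.

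\paragraph{The strength of weak ties} \citet{granovetter} argued that new information reaches a close-knit group through its few outside contacts. In our model this is not obvious, since an outside friend shows only a single action and can be ignored. In Example~\ref{ex_one}, our proof shows that local opinions are accurate by a time of order $D^{-1/2}$. Only a vanishing share of those who have acted by then have seen their outside friend. Nobody needs to know who they are, because what they learn is passed on through the feeds.

\subsection{Assumptions and open questions}
\paragraph{Unordered observations} Assumption~\ref{as_feed} lets an agent identify the last two entries of his feed and his marker. Without the order, a recent dissenter looks the same as somebody who acted before the current consensus was formed, and our proof of Theorem~\ref{th_switch} breaks down. We do not know whether Theorem~\ref{th_main} holds in that model.

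\paragraph{Networks without symmetry} Theorems~\ref{th_switch} and~\ref{th_dense} apply to all networks, and Theorem~\ref{th_weak} applies to networks with comparable degrees. We claim necessity of the weak-tie requirement only for symmetric networks.

\paragraph{Rates} The constants in Appendix~\ref{app_weak} grow like a tower of exponentials. We leave open the true rate at which the learning quality approaches one.

\appendix

\section{Agreement}\label{app_agree}

\begin{proof}[Proof of Lemma~\ref{lm_agree}]
Draw $(w,w')$ from $\mu$. Then draw a uniform friend $v$ of $w$ and a uniform friend $v'$ of $w'$. These four \emph{labels} are independent of the learning process. Each has distribution $\pi$, and $(v,w,w',v')$ has the same law as $(v',w',w,v)$. Put $\varepsilon=\P(Z_v\ne\theta)$. Note that $\beta D\ge\eta^{-2}$ and $1/(\lambda|V|)\le\pi\le\lambda/|V|$.

Let $A=\{t_{w'}<t_w\le\beta\}$, so that $\P(A)=\beta^2/2$, and let $\Q=\P(\,\cdot\mid A)$. Under $\Q$, agent $w$ observes $w'$. We have
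\begin{equation}\label{eq_late}
\Q(t_{w'}\le\alpha)\le2\alpha/\beta=2\eta.
\end{equation}
Call an event \emph{early} if it is determined by the labels, $\theta$, and the history up to $\alpha$. An early event has the same probability given $A\cap\{t_{w'}>\alpha\}$ as given $\{t_w,t_{w'}>\alpha\}$. Hence
\begin{equation}\label{eq_early}
|\Q(F)-\P(F)|\le2\eta+2\alpha\le4\eta\qquad\text{for every early event }F.
\end{equation}
In particular, each of $Z_v$, $Z_w$, and $Z_{v'}$ is wrong with $\Q$-probability within $4\eta$ of $\varepsilon$.

\medskip\noindent\emph{Step 1: the two ends of the tie conform to their surroundings.}
Call $v$ \emph{calm} if three things happen: $t_v>\beta$, his marker arrives in $(\alpha/4,\alpha]$, and no friend arriving in $(\alpha/4,\beta]$ makes a switch in his feed. If $v$ is calm, then every friend of $v$ who arrives in $(\alpha,\beta]$ plays $Z_v$. By quietness and~\eqref{eq_marker}, $\P(v\text{ is not calm})\le C\eta$. We must show that this remains true under $\Q$.

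Given $v$, the pair $(w,w')$ has distribution
\[
\nu_v(y,z)=\frac{\mu(y,z)}{\deg(y)\,\pi(v)},\qquad y\text{ a friend of }v.
\]
Its values are at most $\lambda/(Dk)$, and the values of both its marginals are at most $\lambda/D$. For a fixed $v$, let
\[
N_v=\sum_{y,z}\nu_v(y,z)\one\{t_y\le\beta,\ t_z\le\beta\},\qquad\text{so that }\E N_v=\beta^2.
\]
Two independent pairs drawn from $\nu_v$ share an agent with probability at most $4\lambda/D$. They share both agents with probability at most $2\lambda/(Dk)$. Therefore
\[
\Var N_v\le\frac{4\lambda\beta^3}D+\frac{2\lambda\beta^2}{Dk}\le6\lambda\eta\beta^4.
\]
If $N_v>2\beta^2$, then $N_v\le2(N_v-\beta^2)^2/\beta^2$. So for any event $F$ we have $\E[N_v\one_F]\le2\beta^2\P(F)+12\lambda\eta\beta^2$. Take $F$ to be the event that $v$ is not calm, and average over $v$. This gives
\[
\P(t_w\le\beta,\ t_{w'}\le\beta,\ v\text{ is not calm})\le C\eta\beta^2.
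\]
By symmetry, the same bound holds with $v'$ in place of $v$. Together with~\eqref{eq_late}, we obtain
\begin{equation}\label{eq_conform}
\Q(a_w\ne Z_v)\le C\eta,\qquad\Q(a_{w'}\ne Z_{v'})\le C\eta.
\end{equation}

\medskip\noindent\emph{Step 2: agent $w$ nearly knows whether $A$ occurs.}
Fix the labels and let $d=\deg(w)$. The event $\hat A=\{t_{w'}<t_w,\ f_w\le\beta d\}$ is social for $w$. It can be written as $\{t_{w'}<t_w<\tau\}$, where $\tau$ is the $j$th smallest arrival time among the other $d-1$ friends of $w$, and $j=\lfloor\beta d\rfloor$. The variable $\tau$ is independent of $(t_w,t_{w'})$ and has the $\mathrm{Beta}(j,d-j)$ distribution. Its mean is $j/d$ and its variance is at most $\beta/d$. Thus $\E(\tau-\beta)^2\le2\beta/D\le2\eta^2\beta^2$, and
\begin{equation}\label{eq_proxy}
\P(A\,\triangle\,\hat A)=\tfrac12\E|\tau^2-\beta^2|\le C\eta\beta^2.
\end{equation}
Apply Lemma~\ref{lm_maj} with $\varphi=\one_{\hat A}$, replace $\hat A$ by $A$, and average over the labels. For any $y,y'\in\{0,1\}$ that are social for $w$ given the labels, we get
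\[
\frac\gamma2\,\Q(y\ne y')\le\frac{\Q(y\ne\theta)+\Q(y'\ne\theta)}2-\Q(a_w\ne\theta)+C\eta.
\]
By~\eqref{eq_conform}, $\Q(a_w\ne\theta)\ge\varepsilon-C\eta$. Consequently,
\begin{equation}\label{eq_two}
\text{if }\ \Q(y\ne\theta),\ \Q(y'\ne\theta)\le\varepsilon+C\eta,\quad\text{then }\ \Q(y\ne y')\le C'\eta,
\end{equation}
where $C'$ depends only on $C$, $p$, and $\lambda$.

\medskip\noindent\emph{Step 3: three opinions available to $w$.}
Each of the following variables is social for $w$.
\begin{itemize}
\item Let $y_1$ be the action of $w$'s marker if it appears in his feed, and $1$ otherwise. By~\eqref{eq_marker}, \eqref{eq_late}, and~\eqref{eq_early}, $\Q(y_1\ne Z_w)\le C\eta$.
\item Let $y_2$ be $a_{w'}$ if $w$ observes $w'$, and $1$ otherwise. By~\eqref{eq_conform}, $\Q(y_2\ne Z_{v'})\le C\eta$.
\item Let $y_3$ be the action that $w$ would take with the signal $s_w=1$. When $t_w>\alpha$, neither $y_3$ nor $Z_v$ depends on $s_w$. Also, $s_w=1$ has probability at least $q$ given $\theta$, $T$, the labels, and all other signals and randomizations. Hence $\Q(y_3\ne Z_v)\le2\eta+\Q(a_w\ne Z_v)/q\le C\eta$.
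\end{itemize}
All three are thus wrong with $\Q$-probability at most $\varepsilon+C\eta$. Apply~\eqref{eq_two} to $(y_1,y_2)$ and to $(y_1,y_3)$, and return to $\P$ by~\eqref{eq_early}:
\[
\P(Z_w\ne Z_{v'})\le C\eta,\qquad\P(Z_w\ne Z_v)\le C\eta.
\]
The pair $(w',v')$ has the same law as $(w,v)$, so $\P(Z_{w'}\ne Z_{v'})\le C\eta$ as well. The triangle inequality gives~(i).

\medskip\noindent\emph{Step 4: proof of (ii).}
Agent $w$ could follow his signal on $\hat A$. So for all labels, $\P(a_w\ne\theta,\ \hat A)\le q\,\P(\hat A)$. Average over the labels with $v\in U$ and use~\eqref{eq_proxy} to get $\Q(v\in U,\ a_w\ne\theta)\le q\pi(U)+C\eta$. By~\eqref{eq_conform} and~\eqref{eq_early},
\[
\Big(\frac12-\frac\gamma4\Big)\pi(U)\le\P(v\in U,\ Z_v\ne\theta)\le q\pi(U)+C\eta.
\]
Since $q=\frac12-\frac\gamma2$, this yields $\pi(U)\le C\eta$.
\end{proof}

\section{Independence}\label{app_indep}

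\begin{proof}[Proof of Lemma~\ref{lm_indep}]
Condition on $\theta$. The configuration $\omega=(t_z,s_z,\xi_z)_{z\in V}$ then has independent coordinates. Call $z$ \emph{present} if $t_z\le\alpha$. A \emph{descending path} from $x$ is a path $(x,z_1,\dots,z_r)$, with $r\ge0$, in which $z_1,\dots,z_r$ are present and have decreasing arrival times. Let $H_x(\omega)$ be the set of all friends of the endpoints of such paths.

We can find $H_x(\omega)$ and compute $Z_x(\omega)$ by exploring the descending paths, and this inspects only the coordinates in $H_x(\omega)$. About an absent agent, the exploration uses nothing but his absence.

\medskip\noindent\emph{Step 1: a coupling.}
Let $\omega'$ be an independent copy of $\omega$. Let $\tilde\omega$ agree with $\omega$ on $H_x(\omega)$ and with $\omega'$ elsewhere. For each set $H$, the event $H_x(\omega)=H$ depends only on the coordinates in $H$. So $\tilde\omega$ has the same law as $\omega$, and $Z_x(\tilde\omega)=Z_x(\omega)$. Moreover, $Z_y(\tilde\omega)=Z_y(\omega')$ unless the following event occurs:
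\[
F_y=\{\text{some }z\in H_x(\omega)\cap H_y(\omega')\text{ is present in $\omega$ or in }\omega'\}.
\]
Therefore $|\Cov_\theta(Z_x,Z_y)|\le\P(F_y)$.

\medskip\noindent\emph{Step 2: counting.}
Suppose that $F_y$ occurs with $z$ present in $\omega$. The other case is counted in the same way. There is a descending path from $x$ in $\omega$ that ends at a friend of $z$. By truncating it, we may assume that $z$ is not among its terms after $x$. There is also a descending path from $y$ in $\omega'$ that ends at a friend of $z$. Join the two through $z$ to obtain a path from $x$ to $y$.

Delete all intermediate terms whose two neighbors on this path both lie in their own community. Each step of the remaining sequence either stays in a community (an \emph{inner step}) or follows an edge between two communities (a \emph{bridge}). No two inner steps are consecutive.

The remaining intermediate terms are $r$ terms of the first descending path, $\iota\in\{0,1\}$ copies of $z$, and $r'$ terms of the second. Put $\ell=r+\iota+r'$. A given sequence satisfies the conditions on arrival times with probability at most $\alpha^\ell/(r!\,r'!)$.

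There are at most $2^{\ell+1}$ patterns of steps. Consider a pattern with $i$ inner steps and $j$ bridges, so that $i+j=\ell+1$ and $i\le j+1$. At most $B^ih^j$ sequences follow it, counting all endpoints $y$. Since $h\le B$, we have $h\alpha\le\sqrt\Lambda\le\Lambda$. If $i\ge1$, then
\[
B^ih^j\alpha^\ell=B\,(Bh\alpha^2)^{i-1}(h\alpha)^{j-i+1}\le B\Lambda^\ell.
\]
If $i=0$, then $h^j\alpha^\ell=h(h\alpha)^\ell\le B\Lambda^\ell$. Adding up the two cases for $z$, we conclude that
\[
\sum_y\P(F_y)\le2\sum_{r,r'\ge0}\ \sum_{\iota=0}^1\frac{2^{\ell+1}B\Lambda^\ell}{r!\,r'!}=4B(1+2\Lambda)e^{4\Lambda}\le Be^{8\Lambda}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{th_weak}}\label{app_weak}

Fix $p$, a bound $\lambda$ on the ratio of degrees, and $\eta_0\in(0,\frac12]$. We show that $L_\sigma(G_n)\ge1-C\eta_0$ for all large $n$ and all equilibria $\sigma$. Since $C$ does not depend on $\eta_0$, this proves the theorem.

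\medskip\noindent\emph{Step 1: the constants.}
Let $I=\lceil3/(\gamma\eta_0)\rceil+1$, $M_1=1$, and $K_0=0$. For $i=1,\dots,I$, let $R_i$ be the parameter that the hypothesis provides for $M_i$, and set
\begin{gather*}
\eta_i=\frac{\eta_0}{R_i},\qquad J_i=\Big\lceil\frac3{\gamma\eta_i}\Big\rceil,\qquad K_i=\Big(K_{i-1}+\frac1{\eta_i}\Big)\Big(\frac4{\eta_i}\Big)^{J_i},\\
\bar R_i=\max_{j\le i}R_j,\qquad\Lambda_i=\bar R_i^2K_i^2,\qquad M_{i+1}=\Big\lceil\frac{\bar R_i\,e^{8\Lambda_i}}{\eta_0}\Big\rceil.
\end{gather*}
None of these numbers depends on $n$. Take $n$ so large that $G=G_n$ satisfies the requirement with parameters $(M_i,R_i)$, and $K_iD^{-1/2}\le\eta_i$, for all $i\le I$. Let $k_i$ be the corresponding value of $k$, and put
\[
\tau_i=\max_{j\le i}\,(Dk_j)^{-1/2}\in[D^{-1},D^{-1/2}].
\]

\medskip\noindent\emph{Step 2: the quiet times.}
Split the interval $\big((K_{i-1}+1/\eta_i)\tau_i,\ K_i\tau_i\big]$ into $J_i$ intervals whose endpoints have ratio $4/\eta_i$. By Theorem~\ref{th_switch}, one of them, say $(\alpha_i/4,\beta_i]$, satisfies $S(\alpha_i/4,\beta_i)\le\eta_i$. Here $\beta_i=\alpha_i/\eta_i$.

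Since $\alpha_i\ge\tau_i/\eta_i$ and $\beta_i\le K_i\tau_i\le\eta_i$, the time $\alpha_i$ is $\eta_i$-quiet, and $Dk_i\beta_i^2\ge1/\eta_i$. Let $\mu_i$ be the law of a uniformly chosen step, with a uniformly chosen orientation, of the random path from the $i$th requirement. Then Lemma~\ref{lm_agree} applies to $\alpha_i$ and $\mu_i$.

The times are increasing, because $\beta_i\le K_i\tau_i\le\alpha_{i+1}/4$. Using Theorem~\ref{th_switch} once more, fix $i<I$ with $S(\alpha_i,\alpha_{i+1})\le\eta_0$. Then $S(\alpha_i/4,\alpha_{i+1})\le2\eta_0$. Write $Z=Z(\alpha_i)$ and $Z'=Z(\alpha_{i+1})$.

We have $Z_v=Z'_v$ whenever $t_v>\alpha_{i+1}$, both markers arrive in the intervals of~\eqref{eq_marker}, and no switch is made in $v$'s feed during $(\alpha_i/4,\alpha_{i+1}]$. Hence, for $v$ drawn from $\pi$,
\begin{equation}\label{eq_stable}
\P(Z_v\ne Z'_v)\le C\eta_0.
\end{equation}

\medskip\noindent\emph{Step 3: distant opinions agree.}
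Let $x$ and $y$ be the start and the end of the random path from requirement $i+1$, drawn independently of the learning process. Sum the bound of Lemma~\ref{lm_agree}(i) over the steps of the path to get $\P(Z'_x\ne Z'_y)\le R_{i+1}\cdot C\eta_{i+1}=C\eta_0$. Both $x$ and $y$ have distribution $\pi$, so~\eqref{eq_stable} gives
\begin{equation}\label{eq_far}
\P(Z_x\ne Z_y)\le C\eta_0.
\end{equation}

\medskip\noindent\emph{Step 4: distant opinions are nearly independent.}
Choose $j\le i$ with $\tau_i=(Dk_j)^{-1/2}$. Apply Lemma~\ref{lm_indep} at time $\alpha_i$ to the communities of the $j$th requirement, with $B=R_jD$ and $h=R_jk_j$. Since $\alpha_i\le K_i\tau_i$, we have $Bh\alpha_i^2\le\Lambda_i$. Given $x$, each value of $y$ has probability at most $1/(M_{i+1}D)$. So in both states the average of $|\Cov_\theta(Z_x,Z_y)|$ over $(x,y)$ is at most $\bar R_ie^{8\Lambda_i}/M_{i+1}\le\eta_0$.

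\medskip\noindent\emph{Step 5: opinions are correct.}
For an agent $u$, let $e_u^\theta=\P(Z_u\ne\theta\mid\theta)$. For fixed agents $x$ and $y$,
\begin{align*}
\P(Z_x\ne Z_y\mid\theta)&=e_x^\theta(1-e_y^\theta)+(1-e_x^\theta)e_y^\theta-2\Cov_\theta(Z_x,Z_y)\\
&\ge\min(e_x^\theta,1-e_x^\theta)-2|\Cov_\theta(Z_x,Z_y)|.
\end{align*}
Let $U$ be the set from Lemma~\ref{lm_agree}(ii) at time $\alpha_i$. If $x\notin U$, then $e_x^0+e_x^1\le1-\frac\gamma2$, and so $\min(e_x^\theta,1-e_x^\theta)\ge\frac\gamma2e_x^\theta$ in both states. Average over $\theta$ and $(x,y)$, and use~\eqref{eq_far} and Step~4:
\[
C\eta_0\ge\frac\gamma2\big(\P(Z_x\ne\theta)-\pi(U)\big)-2\eta_0.
\]
Since $\pi(U)\le C\eta_0$, it follows that $\sum_v\pi(v)\,\P(Z_v\ne\theta)\le C\eta_0$.

Finally, every agent $v$ could copy his marker for the time $\alpha_i$ whenever the marker appears in his feed. By~\eqref{eq_marker},
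\[
\P(a_v\ne\theta)\le\P(Z_v\ne\theta)+\P(t_v\le\alpha_i)+8\eta_i\le\P(Z_v\ne\theta)+9\eta_0.
\]
Averaging over $v$ and using $1/|V|\le\lambda\pi(v)$, we obtain $1-L_\sigma(G)\le C\eta_0$.\qed

\end{document}
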